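# Pulsating triple junctions and non-uniqueness of the vanishing surface tension limit in three-phase boundary motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three planar interfaces that meet at a triple junction and move by curvature and by differences of bulk energies are considered. Without surface tension this motion has many solutions, and Reitich and Soner conjectured that a unique one is selected when surface tensions of order $\varepsilon$ tend to zero. We show that, for any admissible ratios of the surface tensions, there are mobilities and bulk energies for which the limiting initial configuration does not determine the limit. Two regularizations of the same three half-lines, both confined to a disc of radius $O(\varepsilon)$, produce junctions with different velocities. The cause is a time-periodic junction, which we construct by a Hopf bifurcation.

## 1. Introduction

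In the theory of Herring and Mullins [11, 17], a boundary between two grains or phases moves so as to lower the energy of the material. In recrystallization and in many phase transformations the bulk energy dominates. The boundaries then move with almost constant speeds, and surface tension acts mainly near the junctions. A basic question is which law of motion the junctions retain when surface tension disappears.

A *triod* $\Gamma_t$ consists of three embedded unbounded curves that start from a common point $p(t)$ and are otherwise disjoint. Let $\tau_j$ be the unit tangent of the $j$-th curve, directed away from $p(t)$, and let $\nu_j=\tau_j^\perp$ be its counterclockwise rotation by a right angle. The normal velocity $V_j$ and the curvature $\kappa_j$ are taken with respect to $\nu_j$. We consider
$$V_j=\mu_j(\varepsilon\sigma_j\kappa_j+F_j),\qquad j=1,2,3,\tag{1.1}$$
$$\sigma_1\tau_1+\sigma_2\tau_2+\sigma_3\tau_3=0\quad\text{at }p(t).\tag{1.2}$$
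The angles prescribed by (1.2) are the *Herring angles*. The surface tensions $\sigma_j$, mobilities $\mu_j$ and differences of bulk energies $F_j$ are constants subject to the following conditions.

- **(A1)** Each $\sigma_j$ is positive and smaller than the sum of the other two.
- **(A2)** Each $\mu_j$ is positive, and $F_1+F_2+F_3=0$.

For $\varepsilon=0$, condition (1.2) is dropped. By a *solution of the limit problem* we mean a moving triod whose curves are Lipschitz graphs satisfying $V_j=\mu_jF_j$ in the viscosity sense.

Junctions moving under prescribed velocities were studied by Taylor [20] and by Reitich and Soner [18]. The latter authors showed that the limit problem has infinitely many solutions. They conjectured that, in all cases, letting $\varepsilon\to0$ selects a unique one, the *vanishing surface tension solution*. They identified a unique candidate by formal analysis and proved convergence for symmetric configurations. Their model also underlies the level set method of [22]. We know of no published proof or counterexample beyond the symmetric case.

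The basic initial configuration consists of three half-lines. It violates (1.2) in general, so a classical solution requires a regularization near the junction, whose natural size is $\varepsilon$. We therefore consider the conjecture in the following form: *if the initial triods converge to three half-lines, the solutions converge to a limit determined by those half-lines.* We disprove this statement. Our initial triods depend on $\varepsilon$ inside a disc of radius $O(\varepsilon)$; convergence for initial triods entirely independent of $\varepsilon$ is not decided here.

If $\Gamma_t$ solves (1.1)–(1.2) with $\varepsilon=1$, then $\varepsilon\Gamma_{t/\varepsilon}$ solves it with parameter $\varepsilon$. It is natural to expect that the solution is a travelling wave at scale $\varepsilon$ near the junction. Two curves trailing behind the junction would then meet at their Herring angle in the limit (see Remark 2.2). Our first result shows that this can fail.

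**Theorem 1.1.** *Assume (A1). There are $\mu_j,F_j$ satisfying (A2) and a smooth flow of triods $\Gamma_t$, $t\in\mathbb R$, solving (1.1)–(1.2) with $\varepsilon=1$, with the following properties.*

1. *The flow is not a travelling wave, but $\Gamma_{t+T}=\Gamma_t+T\tilde S$ for some $T>0$ and $\tilde S\in\mathbb R^2$.*
2. *There are unit vectors $e_j$ such that $\varepsilon\Gamma_{t/\varepsilon}$ is within Hausdorff distance $C\varepsilon$ of $t\tilde S+\bigcup_j[0,\infty)e_j$ for all $t$. These translating half-lines solve the limit problem.*
3. *We have $\tilde S\cdot e_2<0$ and $\tilde S\cdot e_3<0$, and the angle between $e_2$ and $e_3$ is strictly larger than their Herring angle.*

The second result does not refer to any particular candidate for the limit.

**Theorem 1.2.** *The constants in Theorem 1.1 can be chosen so that the following holds for a non-empty open set of triples $\Lambda$ of half-lines from the origin. For every $\varepsilon>0$ there are two smooth flows of triods solving (1.1)–(1.2) for all $t\ge0$ such that:*

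1. *both initial triods coincide with $\Lambda$ outside the disc of radius $C\varepsilon$ about the origin;*
2. *all curves are Lipschitz graphs, uniformly in $\varepsilon$ and $t$;*
3. *as $\varepsilon\to0$, the two flows converge locally uniformly to solutions of the limit problem starting from $\Lambda$, whose junctions move with different constant velocities.*

Both theorems include equal tensions, that is, angles of $120$ degrees. In our examples two mobilities are almost equal and the third is large. The first two curves form an almost straight front with a groove at the junction, and the third curve pushes the groove along the front. We show that this steady motion undergoes a Hopf bifurcation, and that the oscillation changes the mean velocity at second order in its amplitude.

We also mention related work and the techniques we use. For fixed $\varepsilon$ and without bulk terms, see [1, 15] for the existence theory and [8, 12] for the stability of stationary triods. Weak–strong uniqueness is proved in [7]. We describe a triod by its tangent angles, as Kagaya, Mizuno and Takasao do for bounded triods [13, Section 2]; see [2] for single curves. Pulsating fronts are classical in combustion [16]. Our bifurcation argument follows Crandall and Rabinowitz [5], with exponential weights as in work on Hopf bifurcation in the presence of essential spectrum [9, 19, 21]. Section 5 uses the Lyapunov–Perron method [10].

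Section 2 re-formulates the flow and constructs travelling waves. Section 3 studies the linearized problem. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5.

## 2. Re-formulation and travelling waves

We work with $\varepsilon=1$ and, by scaling, assume $\sigma_1=1$. We write $e(\theta)=(\cos\theta,\sin\theta)$ and use a prime for $\partial_x$. The dot product is extended bilinearly to $\mathbb C^2$.

### 2.1. Angle functions

By (A1) there are angles $0=\theta_1<\theta_3<\pi<\theta_2<\theta_3+\pi$ such that the vectors $\tau_j^*=e(\theta_j)$ satisfy $\sum\sigma_j\tau_j^*=0$. Put
$$\nu_j^*=(\tau_j^*)^\perp,\qquad \Theta=\theta_2-\theta_3,\qquad a_j=\mu_j\sigma_j,\qquad c_j=\mu_jF_j .$$
Then (A2) reads
$$a_j>0,\qquad \sum_j\sigma_jc_j/a_j=0.\tag{2.1}$$

We parametrize the $j$-th curve by $x\ge0$ so that the arc-length from the junction is $a_jx$, and denote its tangent angle by $\theta_j+u_j(x,t)$. Consider
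$$a_j\partial_tu_j=u_j''+\lambda_ju_j',\qquad \lambda_j=w\cdot\tau_j^*+\int_0^x(u_j'+c_j)u_j',\tag{2.2}$$
$$u_1=u_2=u_3,\qquad \sum_j\sigma_j(u_j'+c_j)=0\qquad\text{at }x=0.\tag{2.3}$$
Here $w(t)\in\mathbb R^2$ is defined by $w\cdot\nu_j^*=u_j'(0,t)+c_j$ for $j=1,2,3$. These three equations are consistent by (2.3).

**Lemma 2.1.** *Let $u$ be a smooth solution of (2.2)–(2.3), and let $\dot p$ be the rotation of $w$ by the angle $u_1(0,t)$. Then the curves*
$$\xi_j(x,t)=p(t)+a_j\int_0^xe(\theta_j+u_j)$$
*solve (1.1)–(1.2), and*
$$\partial_t\xi_j=(u_j'+c_j)\nu_j+\lambda_j\tau_j.\tag{2.4}$$

*Proof.* The two sides of (2.4) agree at $x=0$. By (2.2), both have the $x$-derivative $a_j(\partial_tu_j)\nu_j$. Since $u_j'=a_j\kappa_j$, (1.1) follows. The first condition in (2.3) gives (1.2). ∎

In the variables $\sqrt{a_j}\,x$, the principal part of (2.2)–(2.3) splits into two Dirichlet problems and one Neumann problem for the heat equation. Moreover, $\lambda_j$ is as regular as $u'$. The $L^p$ and Schauder estimates [14, Chapter IV] therefore show that every solution with continuous $u,u'$ is smooth. This holds up to the initial time for smooth compatible data.

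### 2.2. Travelling waves

Fix $S\in\mathbb R^2$ with
$$S\cdot\tau_2^*<0,\qquad S\cdot\tau_3^*<0,\qquad S\cdot\nu_2^*\ne0 .$$
Then $S\cdot\tau_1^*>0$. For small $\alpha>0$, choose $\beta$ near $1$ so that
$$\tau_\infty=-\beta\tau_2^*+\alpha\tau_3^*=e(\Delta)$$
is a unit vector, and put $\nu_\infty=\tau_\infty^\perp$. As $\alpha\to0$, we have $\beta\to1$ and $\Delta\to\theta_2-\pi\in(0,\theta_3)$. We choose
$$c_1=S\cdot\nu_\infty,\quad v_1=S\cdot\tau_\infty,\qquad c_j=S\cdot\nu_j^*,\quad v_j=-S\cdot\tau_j^*\quad(j=2,3).$$
All $v_j$ are positive, and $S\cdot e(\theta)>0$ for $\theta\in[0,\Delta]$. Hence the solution of
$$U'=S\cdot e(U)^\perp-c_1=\int_U^\Delta S\cdot e(\theta)\,d\theta,\qquad U(0)=0,$$
increases to $\Delta$. Both $\Delta-U$ and $U'$ are comparable to $e^{-v_1x}$, uniformly for small $\alpha$.

For every choice of the $a_j$, the triple $u^*=(U,0,0)$ is a stationary solution of (2.2)–(2.3), with
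$$w=S,\qquad \lambda_1^*=S\cdot e(U),\qquad \lambda_2^*=-v_2,\qquad\lambda_3^*=-v_3 .$$
It represents a travelling wave with velocity $S$. We take $a_1=1$, take $a_3$ large, and set
$$a_2=-\frac{\sigma_2c_2}{c_1+\sigma_3c_3/a_3}.\tag{2.5}$$
As $\alpha\to0$ and $a_3\to\infty$, we have $c_1\to-c_2\ne0$ and $a_2\to\sigma_2$. Thus (2.1) holds.

**Remark 2.2.** (i) In any travelling wave with velocity $S$, the tangent angle of the $j$-th curve solves $\theta'=S\cdot e(\theta)^\perp-c_j$. An equilibrium with $S\cdot e(\theta)<0$ is repelling, so a curve with such an asymptotic direction is straight. Two trailing curves of a travelling wave thus have asymptotic directions that form their Herring angle.

(ii) If $\sup|u-u^*|$ is small, the tangent directions of the three curves stay in three disjoint arcs shorter than $\pi$. The curves then lie in convex sectors meeting only at $p(t)$. Since $|S\cdot\tau_j|$ is bounded below, they are also uniformly Lipschitz graphs over half-lines in $\mathbb RS$. In particular, they form a triod.

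### 2.3. The perturbation equation

Let $\psi=u-u^*$ and $A=\operatorname{diag}(a_1,a_2,a_3)$. The boundary conditions become
$$\psi_2(0)=\psi_3(0),\qquad \sum_j\sigma_j\psi_j'(0)=0,\tag{2.6}$$
$$[\psi]:=\psi_2(0)-\psi_1(0)=0.\tag{2.7}$$
For $\psi$ satisfying (2.6), define $W$ by $W\cdot\nu_j^*=\psi_j'(0)$, and put
$$\ell_j(\psi)=W\cdot\tau_j^*+\int_0^x\bigl(2(u_j^*)'+c_j\bigr)\psi_j' .$$
Then (2.2) is
$$A\partial_t\psi=L\psi+N(\psi),\tag{2.8}$$
where
$$L_j\psi=\psi_j''+\lambda_j^*\psi_j'+(u_j^*)'\ell_j,\qquad N_j(\psi)=\ell_j\psi_j'+(u_j^*+\psi_j)'\int_0^x(\psi_j')^2 .$$
Neither $L$, $N$ nor the boundary conditions depend on $A$.

## 3. The linearized problem

Put $K=U'(0)/\sin\Delta$ and
$$M_j(z)=\tfrac12\Bigl(v_j+\sqrt{v_j^2+4a_jz}\Bigr).$$
For $y\ge0$ we have $0\le\operatorname{Im}M_j(iy)\le\operatorname{Re}M_j(iy)$, and $\operatorname{Re}M_j(iy)$ increases strictly from $v_j$.

### 3.1. The curved interface

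**Lemma 3.1.** *For $z\in i\mathbb R$ there is a number $B(z)$ such that every solution of*
$$g''+\lambda_1^*g'+(U')^2g=zg,\qquad g(\infty)=0,\tag{3.1}$$
*satisfies $g'(0)=-(B(z)+K\cos\Delta)g(0)$. The following hold uniformly for small $\alpha$.*

1. *$\operatorname{Re}B(z)\ge0$ and $B(\bar z)=\overline{B(z)}$.*
2. *$B$ extends holomorphically to a disc about $0$, and $B(z)=bz+O(|z|^2)$ with $C^{-1}\le b\le C$.*
3. *$\inf_{y\ge y_0}\operatorname{Im}B(iy)>0$ for every $y_0>0$.*

*Proof.* Since $U''=-\lambda_1^*U'$, the positive function $g_0=\sin(\Delta-U)$ solves (3.1) with $z=0$. Also $g_0'(0)/g_0(0)=-K\cos\Delta$. Let $\rho$ be the multiple of $g_0^2/U'$ with $\rho(0)=1$; it is comparable to $e^{-v_1x}$. Substituting $g=g_0k$ gives
$$(\rho k')'=z\rho k .$$
We have $\rho'/\rho=-v_1+O(e^{-v_1x})$. By Levinson's theorem [3, Chapter 3], there is a basis of solutions asymptotic, with their derivatives, to $e^{M_1x}$ and $e^{(v_1-M_1)x}$. Only the multiples of the second give $g(\infty)=0$. For these, integration by parts yields
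$$-k'(0)\overline{k(0)}=J+zI,\qquad J=\int_0^\infty\rho|k'|^2,\quad I=\int_0^\infty\rho|k|^2 .$$
Thus $k(0)\ne0$ unless $k\equiv0$. Normalize $k(0)=1$ and define
$$B(z)=-k'(0)=J+zI=z\int_0^\infty\rho k.\tag{3.2}$$
This proves the boundary relation and assertion 1.

Integration by parts against $e^{-v_1x}$ gives the Poincaré inequality $\int\rho|f|^2\le C\int\rho|f'|^2$ for $f(0)=0$. By the Lax–Milgram theorem, $k$ extends holomorphically to small complex $z$ as an element of $H^1(\rho\,dx)$, and $k-1=O(|z|)$ in that space. The last expression in (3.2) gives assertion 2, with $b=\int\rho$.

Finally, let $z=iy$ with $y>0$, and put $m=\operatorname{Im}B=yI$. By (3.2), $J\le|B|\le y\sqrt{bI}$. The trace inequality gives
$$1=|k(0)|^2\le C\bigl(I+\sqrt{IJ}\bigr)\le C\bigl(my^{-1}+m^{3/4}y^{-1/4}\bigr),$$
and assertion 3 follows. ∎

### 3.2. The dispersion relation

For $z\in i\mathbb R$ define
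$$D(z)=z+(\sigma_2B+K\beta)M_2+(\sigma_3B-K\alpha)M_3,\qquad E(z)=z+(S\cdot\tau_1^*)B+Kv_1 .$$
Note that $\operatorname{Re}E\ge Kv_1>0$.

**Lemma 3.2.** *Let $z\in i\mathbb R$, and let $\psi$ satisfy $L\psi=zA\psi$ and (2.6). Assume that $\psi_1,\psi_1'\to0$ at infinity and that $\psi_2,\psi_3$ are bounded. Then, with $P=W+\psi_2(0)S^\perp$,*
$$\psi_j=\psi_2(0)e^{-(M_j-v_j)x},\qquad P\cdot\nu_j^*=-M_j\psi_2(0)\qquad(j=2,3),\tag{3.3}$$
$$E(z)\,[\psi]=D(z)\,\psi_2(0).\tag{3.4}$$
*Moreover, $\psi_2(0)=0$ implies $\psi\equiv0$.*

*Proof.* For $j=2,3$ the equation is $\psi_j''-v_j\psi_j'=a_jz\psi_j$, with characteristic roots $M_j$ and $v_j-M_j$. Since $S^\perp\cdot\nu_j^*=-v_j$, we obtain (3.3).

On the first curve put
$$g=\psi_1'+\lambda_1^*\psi_1,\qquad h=\ell_1-(U'+c_1)\psi_1 .$$
Using $U''=-\lambda_1^*U'$ and $(\lambda_1^*)'=(U'+c_1)U'$, we find
$$h'=U'g,\qquad g'+U'h=L_1\psi=z\psi_1 .$$
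Applying $\partial_x+\lambda_1^*$ to the last identity shows that $g$ solves (3.1).

With $P_1=P-[\psi]S^\perp$, we have $g(0)=P_1\cdot\nu_1^*$ and $h(0)=P_1\cdot\tau_1^*$. Since $\nu_\infty=\cos\Delta\,\nu_1^*-\sin\Delta\,\tau_1^*$, Lemma 3.1 gives
$$z\psi_1(0)=g'(0)+K\sin\Delta\;h(0)=-P_1\cdot(B\nu_1^*+K\nu_\infty).$$
Equivalently,
$$E\,[\psi]=z\psi_2(0)+P\cdot(B\nu_1^*+K\nu_\infty).$$
Insert $\nu_1^*=-\sigma_2\nu_2^*-\sigma_3\nu_3^*$, $\nu_\infty=-\beta\nu_2^*+\alpha\nu_3^*$ and (3.3) to obtain (3.4).

If $\psi_2(0)=0$, then $\psi_2=\psi_3=0$, $\psi_1(0)=0$ and $P_1=0$. Hence $g(0)=g'(0)=0$, so $g\equiv0$ and $\psi_1\equiv0$. ∎

### 3.3. Purely imaginary roots

We parametrize the large mobility by
$$a_3=\frac{r^2v_2^2\sigma_3b}{K\alpha^3},\qquad r\text{ near }1/\sqrt2,$$
and determine $a_2$ by (2.5). Let $Q\in\mathbb C^2$ be given by $Q\cdot\nu_j^*=-M_j$ for $j=2,3$. The following numbers will measure the mean effect of an oscillation:
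$$m_j=\operatorname{Re}\frac{\overline{Q\cdot\tau_j^*}}{M_j}+\frac{c_j}{2(2\operatorname{Re}M_j-v_j)},\qquad j=2,3.\tag{3.5}$$

**Proposition 3.3.** *For every sufficiently small $\alpha>0$ there are $\omega_0>0$ and $r_0$ such that the following hold at $(\omega,r)=(\omega_0,r_0)$.*

1. *$D(i\omega_0)=0$, and $\partial_\omega D(i\omega)$ and $\partial_rD(i\omega)$ are linearly independent over $\mathbb R$.*
2. *$D(in\omega_0)\ne0$ for every integer $n\ne\pm1$.*
3. *$m_2<m_3$ at $z=i\omega_0$.*

*Proof.* Write $\omega=\alpha K\Omega/(\sigma_3b)$ and $z=i\omega$. Let $\alpha\to0$, noting that $K$ and $b$ stay between positive constants. By Lemma 3.1,
$$z,B\to0,\qquad M_2\to v_2,\qquad \alpha M_3\to rv_2\sqrt{i\Omega},\qquad \frac{\sigma_3B-K\alpha}{K\alpha}\to i\Omega-1 .$$
The convergence holds in $C^1$ with respect to $(\Omega,r)$ near $(1,1/\sqrt2)$. In the same sense,
$$\frac{D}{Kv_2}\to1+r(i\Omega-1)\sqrt{i\Omega}=1+r\sqrt{\Omega/2}\,\bigl(-(1+\Omega)+i(\Omega-1)\bigr).$$
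The limit vanishes at $(1,1/\sqrt2)$. There its $r$-derivative is $-\sqrt2$, and its $\Omega$-derivative has imaginary part $1/2$. This non-degenerate zero persists for small $\alpha$, which proves assertion 1.

Next, $D(0)=K(\beta v_2-\alpha v_3)=Kv_1>0$. We claim that, for small $\alpha$,
$$\sigma_3\operatorname{Im}B(iy)\ge K\alpha\qquad\text{for all }y\ge2\omega_0 .$$
Choose $y_0$, independent of $\alpha$, such that $\operatorname{Im}B(iy)\ge\frac34by$ on $[0,y_0]$. This gives the claim for $y\le y_0$, because $\Omega\to1$ at the zero. For $y\ge y_0$, use assertion 3 of Lemma 3.1.

Since $B$ and $M_2$ lie in the closed first quadrant, for $y\ge2\omega_0$ we obtain
$$\operatorname{Im}D(iy)\ge y+\sigma_3\operatorname{Im}B\,\operatorname{Re}M_3-K\alpha\operatorname{Im}M_3\ge y .$$
Together with complex conjugation, this proves assertion 2.

Finally,
$$Q\cdot\tau_2^*=\frac{M_2\cos\Theta-M_3}{\sin\Theta},\qquad Q\cdot\tau_3^*=\frac{M_2-M_3\cos\Theta}{\sin\Theta}.$$
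At the zero, $M_2\to v_2$ and $\alpha M_3\to v_2(1+i)/2$. Hence $m_3$ stays bounded, whereas $\alpha m_2\to-1/(2\sin\Theta)$. This proves assertion 3. ∎

From now on such an $\alpha$ is fixed.

## 4. Pulsating junctions

### 4.1. Weighted spaces

Fix $\eta>0$ smaller than $v_1,v_2,v_3$ and than $\operatorname{Re}M_j(i\omega_0)-v_j$ for $j=2,3$. Let $H^k_{\pm\eta}$ consist of the functions $f$ with
$$e^{\pm\eta(\sqrt{1+x^2}-1)}f\in H^k(0,\infty).$$
Put
$$\mathcal H_\pm^k=H^k_\eta\times H^k_{\pm\eta}\times H^k_{\pm\eta},\qquad \mathcal D_\pm=\{\psi\in\mathcal H^2_\pm:\ (2.6),(2.7)\text{ hold}\}.$$

**Lemma 4.1.** *Let $r=r_0$.*

1. *$A^{-1}L$ with domain $\mathcal D_\pm$ generates an analytic semigroup on $\mathcal H^0_\pm$.*
2. *$in\omega_0A-L:\mathcal D_+\to\mathcal H^0_+$ is Fredholm of index $0$ for every integer $n\ne0$. The same holds for $n=0$ if constants are adjoined to the second and third components of $\mathcal H_+^2$ before imposing (2.6)–(2.7).*
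3. *$zA-L:\mathcal D_-\to\mathcal H^0_-$ is Fredholm of index $0$ for $\operatorname{Re}z>-\gamma_0$, where $\gamma_0=\min_j\eta(v_j-\eta)/a_j$.*

*Proof.* With (2.6)–(2.7), the operator $A^{-1}\partial_x^2$ is self-adjoint and non-positive in $\bigoplus L^2(\sigma_ja_j\,dx)$. Conjugation by the weights preserves the boundary conditions. All remaining terms are bounded from $H^{7/4}$ to $L^2$, so they have relative bound zero. This proves assertion 1.

The terms $(\lambda_1^*-v_1)\psi_1'+U'\ell_1$ define a compact operator into $L^2_\eta$, because $\eta<v_1$. Without them, $L$ is diagonal with entries
$$\partial_x^2+v_1\partial_x,\qquad \partial_x^2-v_2\partial_x,\qquad \partial_x^2-v_3\partial_x .$$
A second order operator with constant coefficients maps $H^2_{\pm\eta}$ onto $L^2_{\pm\eta}$ with one-dimensional kernel if its characteristic roots are separated by the line $\operatorname{Re}=\mp\eta$.

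For $z=in\omega_0\ne0$, this separation follows from the choice of $\eta$. In assertion 3 it holds for large positive $z$, and a root can lie on the line only if $\operatorname{Re}z\le-\gamma_0$. For $z=0$, it holds on the first curve. For $j=2,3$, direct integration shows that $\partial_x^2-v_j\partial_x$ maps $\mathbb C\oplus H^2_\eta$ onto $L^2_\eta$, with the constants as kernel.

In each case the index is $3$ without boundary conditions, and hence $0$ with them. ∎

### 4.2. Bifurcation

Let $s=\omega t\in\mathbb T=\mathbb R/2\pi\mathbb Z$. We use the real space $\mathcal Y=H^1(\mathbb T;\mathcal H^0_+)$ and the real space $\mathcal X$ of functions
$$\psi=(0,\delta_2,\delta_3)+\tilde\psi,\qquad \delta_j\in\mathbb R,\quad \tilde\psi\in H^1(\mathbb T;\mathcal H^2_+)\cap H^2(\mathbb T;\mathcal H^0_+),$$
satisfying (2.6)–(2.7).

**Proposition 4.2.** *For small $q\in\mathbb R$ there are $\omega(q)=\omega_0+O(q)$, $r(q)=r_0+O(q)$ and a solution of $\omega A\partial_s\psi=L\psi+N(\psi)$ of the form*
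$$\psi^q=q\operatorname{Re}(e^{is}\Psi)+O(q^2)\quad\text{in }\mathcal X .$$
*Here $\Psi\in\mathcal D_+$ satisfies $L\Psi=i\omega_0A(r_0)\Psi$ and $\Psi_2(0)=1$.*

*Proof.* We examine $\omega_0A\partial_s-L$ on each Fourier mode. For $n\ne\pm1$ it is injective by Lemma 3.2 and Proposition 3.3, hence invertible by Lemma 4.1. The resolvent estimate for an analytic semigroup then gives
$$|n|\,\|\psi\|_{\mathcal H^0_+}+\|\psi\|_{\mathcal H^2_+}\le C\|(in\omega_0A-L)\psi\|_{\mathcal H^0_+}\qquad(|n|\ge2).\tag{4.1}$$

For $n=1$, consider the map
$$\psi\mapsto\bigl((i\omega A-L)\psi,\ \psi_2(0)\bigr)$$
on the functions in $\mathcal H^2_+$ that satisfy only (2.6). At $(\omega_0,r_0)$ it has index $0$ and is injective by Lemma 3.2. It is therefore invertible for all nearby parameters.

Let $\Psi(\omega,r)$ be the preimage of $(0,1)$. By (3.4), $[\Psi]=D/E$. In particular, $\Psi=\Psi(\omega_0,r_0)$ spans the kernel of $i\omega_0A-L$ in $\mathcal D_+$.

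For $f\in\mathcal H^0_+$, put $\pi(f)=[\varphi]$, where $\varphi$ is the preimage of $(f,0)$ at $(\omega_0,r_0)$. Then $i\omega_0A-L$ maps $\{\varphi\in\mathcal D_+:\varphi_2(0)=0\}$ bijectively onto $\ker\pi$. Differentiating the equation for $\Psi(\omega,r)$ gives
$$\pi(iA\Psi)=-\partial_\omega D/E,\qquad \pi\bigl(i\omega_0(\partial_rA)\Psi\bigr)=-\partial_rD/E.\tag{4.2}$$
These numbers are linearly independent over $\mathbb R$.

Let $\mathcal X_0\subset\mathcal X$ be the subspace on which the first Fourier coefficient of $\psi_2(0,\cdot)$ vanishes. Substitute $\psi=q(\operatorname{Re}(e^{is}\Psi)+\varphi)$, with $\varphi\in\mathcal X_0$, and divide the equation by $q$. Both $L$ and $N$ involve only derivatives of $\psi$, and $N:\mathcal X\to\mathcal Y$ is a sum of bounded quadratic and cubic maps. We thus obtain a smooth equation in $(\varphi,\omega,r,q)$, solved by $(0,\omega_0,r_0,0)$. By the invertibility of the zeroth mode, (4.1) and (4.2), its derivative in $(\varphi,\omega,r)$ is an isomorphism onto $\mathcal Y$. The implicit function theorem completes the proof. ∎

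### 4.3. The angle between the trailing curves

**Lemma 4.3.** *The limits $\delta_j$ of $\psi_j^q$ at $x=\infty$ satisfy*
$$\delta_2-\delta_3=\tfrac12(m_3-m_2)q^2+O(q^3).$$

*Proof.* Let $j\in\{2,3\}$, and denote time averages by $\langle\cdot\rangle$. Then
$$\langle\psi_j^q\rangle''-v_j\langle\psi_j^q\rangle'=-\langle N_j\rangle .$$
Multiplying by $1-e^{-v_jx}$ and integrating, we obtain
$$\delta_j-\langle\psi_j^q\rangle(0)=\frac1{v_j}\int_0^\infty(1-e^{-v_jx})\langle N_j\rangle\,dx.\tag{4.3}$$

On these two curves, $\ell_j(\psi)=(W+\psi_2(0)S^\perp)\cdot\tau_j^*+c_j\psi_j$. Put $k_j=M_j(i\omega_0)-v_j$. By (3.3) and Proposition 4.2,
$$\langle N_j\rangle=-\frac{q^2}2\Bigl(\operatorname{Re}\bigl(\overline{Q\cdot\tau_j^*}\,k_je^{-k_jx}\bigr)+c_j(\operatorname{Re}k_j)e^{-2(\operatorname{Re}k_j)x}\Bigr)+O(q^3)\quad\text{in }L^2_\eta .$$
For $\operatorname{Re}k>0$ we have
$$\frac1v\int_0^\infty(1-e^{-vx})\,ke^{-kx}\,dx=\frac1{k+v}.$$
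Hence, by (3.5), the right-hand side of (4.3) is $-\frac12m_jq^2+O(q^3)$. Since $\psi_2^q=\psi_3^q$ at $x=0$, subtraction gives the result. ∎

*Proof of Theorem 1.1.* Fix a small $q\ne0$, and use the constants corresponding to $r(q)$. They satisfy (A2) by (2.5). By Lemma 2.1 and Remark 2.2, $u=u^*+\psi^q(x,\omega t)$ defines a smooth flow of triods.

Put $T=2\pi/\omega$ and $\tilde S=(p(T)-p(0))/T$. Then
$$\xi_j(x,t+T)=\xi_j(x,t)+T\tilde S.\tag{4.4}$$
The flow is not a travelling wave, because $u_2(0,t)=q\cos\omega t+O(q^2)$ is not constant.

Let $e_1=\tau_\infty$, and $e_j=e(\theta_j+\delta_j)$ for $j=2,3$. The tangents converge to $e_j$ exponentially in $x$, uniformly in $t$. Therefore
$$|\xi_j(x,t)-t\tilde S-a_jxe_j|\le C,$$
which gives the distance estimate. Average (2.4) over a period, take the component along $e_j^\perp$, and let $x\to\infty$. Since $\lambda_j$ is bounded, (4.4) yields
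$$\tilde S\cdot e_j^\perp=c_j.\tag{4.5}$$
Thus the translating half-lines solve the limit problem.

Finally, $\tilde S=S+O(q)$ and $\delta_j=O(q^2)$, so $\tilde S\cdot e_j<0$ for $j=2,3$. The angle between $e_2$ and $e_3$ is $\Theta+\delta_2-\delta_3$. It exceeds $\Theta$ by Lemma 4.3 and Proposition 3.3. ∎

We record that
$$\tilde S\ne S.\tag{4.6}$$
Indeed, for $j=2,3$ the function $\theta\mapsto S\cdot e(\theta)^\perp$ is strictly increasing near $\theta_j$, where it equals $c_j$. If $\tilde S=S$, then (4.5) would force $\delta_2=\delta_3=0$.

## 5. Non-uniqueness of the limit

We now attach the same half-lines to the travelling wave and to the pulsating wave. Let $\hat\psi$ be either $0$ or $\psi^q(x,\omega t)$. Both solve (2.8) with the same matrix $A=A(r(q))$.

### 5.1. Flows asymptotic to a given wave

Disturbances on the trailing curves are transported away from the junction. We therefore work in $\mathcal V=\mathcal H_-^{7/4}$, which allows growth on those curves. For $f\in\mathcal V$,
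$$|f_1|+|f_1'|\le Ce^{-\eta x}\|f\|_{\mathcal V},\qquad |f_j|+|f_j'|\le Ce^{\eta x}\|f\|_{\mathcal V}\quad(j=2,3).$$
Initial disturbances are measured by
$$\|f\|_*=\|f_1\|_{H^2_\eta}+\sum_{j=2,3}\bigl(\|f_j\|_{C^2}+\|f_j'\|_{L^1}\bigr).$$
Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$.

**Proposition 5.1.** *There are $\delta_0,\gamma,C>0$ and a finite-dimensional space $Z\subset C_c^\infty(0,\infty)^3$ with the following property. Let $|q|\le\delta_0$, and let $f^0$ be smooth, vanish near $x=0$, and satisfy $\delta:=\|f^0\|_*\le\delta_0$. Then there are $\varphi\in Z$, depending continuously on $f^0$, and a smooth solution $\hat\psi+f$ of (2.6)–(2.8) for $t\ge0$ such that*
$$f(0)=f^0+\varphi,\qquad \|\varphi\|_*\le C\delta,\qquad \|f(t)\|_{\mathcal V}\le C\delta e^{-\gamma t},\qquad |f|+|f'|\le C\delta .$$

*Proof.* **Step 1: spectral decomposition.** Put $\mathcal L=A^{-1}L$ on $\mathcal H^0_-$, first with $r=r_0$. By Lemma 4.1 and the analytic Fredholm theorem, its spectrum in $\operatorname{Re}z>-\gamma_0$ consists of isolated eigenvalues of finite multiplicity. Choose $\gamma\in(0,\gamma_0)$ so that none has real part $-\gamma$. The spectral projection $\Pi$ for $\operatorname{Re}z>-\gamma$ has finite rank.

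For some $\gamma'>0$ and all $t>0$, the standard estimates [10, Sections 1.4–1.5] give
$$\|e^{t\mathcal L}(1-\Pi)\|_{\mathcal H^0_-\to\mathcal V}\le C(1+t^{-7/8})e^{-(\gamma+\gamma')t},$$
$$\|e^{t\mathcal L}(1-\Pi)\|_{\mathcal D_-\to\mathcal V}\le Ce^{-(\gamma+\gamma')t},\qquad \|e^{-t\mathcal L}\Pi\|_{\mathcal H^0_-\to\mathcal V}\le Ce^{(\gamma-\gamma')t}.$$
By density, we can choose $Z\subset C_c^\infty(0,\infty)^3$ that $\Pi$ maps isomorphically onto its range. The operator $\mathcal L:\mathcal D_-\to\mathcal H^0_-$ depends continuously on $r$, so these statements hold uniformly for $r$ near $r_0$.

**Step 2: a truncated equation.** Let $\chi(y)=\max\{-\vartheta,\min\{y,\vartheta\}\}$, where $\vartheta\in(0,1)$ is small and $|q|\le\vartheta$. Let $\hat\lambda_j$ be the coefficient in (2.2) for $u^*+\hat\psi$. Define $G_1=N_1(\hat\psi+f)-N_1(\hat\psi)$. For $j=2,3$, define
$$\Xi_j=\ell_j(f)+\int_0^x\bigl(2\hat\psi_j'+\chi(f_j')\bigr)\chi(f_j'),\qquad G_j=\chi(\hat\lambda_j+v_j+\Xi_j)\,\chi(f_j')+\Xi_j\hat\psi_j' .$$
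If no truncation is active, then $G=N(\hat\psi+f)-N(\hat\psi)$.

Integration from $0$ is bounded on $L^2_{-\eta}$, so $f\mapsto\Xi_j$ is Lipschitz from $\mathcal V$ to $H^1_{-\eta}$. Hence $G:\mathcal V\to\mathcal H^0_-$ vanishes at $0$ and has Lipschitz constant $C\vartheta$ on the ball of radius $\vartheta$. Consider
$$f(t)=e^{t\mathcal L}(1-\Pi)(f^0+\varphi)+\int_0^te^{(t-s)\mathcal L}(1-\Pi)A^{-1}G\,ds-\int_t^\infty e^{(t-s)\mathcal L}\Pi A^{-1}G\,ds,$$
where $\varphi\in Z$ is determined by
$$\Pi(f^0+\varphi)=-\int_0^\infty e^{-s\mathcal L}\Pi A^{-1}G\,ds .$$
Fix $\vartheta$ small and then take $\delta_0$ small. By Step 1, the right-hand side is a contraction on the continuous functions with $\sup_te^{\gamma t}\|f(t)\|_{\mathcal V}\le\vartheta$. Its fixed point depends continuously on $f^0$ and solves $A\partial_tf=Lf+G$ with $f(0)=f^0+\varphi$. It satisfies the asserted bounds on $\varphi$ and $\|f(t)\|_{\mathcal V}$.

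**Step 3: removal of the truncation.** For $j=2,3$ the equation has the form
$$a_j\partial_tf_j=f_j''+\tilde\lambda f_j'+\Phi,\qquad |\tilde\lambda|\le v_j+1,\qquad \Phi=\Xi_j\hat\psi_j'.\tag{5.1}$$
The weights of $\Xi_j\in H^1_{-\eta}$ and $\hat\psi_j'\in H^1_\eta$ cancel, so
$$\|\Phi(t)\|_{L^\infty}+\|\Phi'(t)\|_{L^1}\le C\delta e^{-\gamma t}.$$
By local $L^p$ regularity, $k=f_j'$ is a weak solution of the differentiated equation. Kato's inequality gives, in distributions,
$$a_j\partial_t|k|\le|k|''+(\tilde\lambda|k|)'+|\Phi'| .$$

Test this with $\zeta\zeta_R$, where $\zeta_R=(1+e^{2\eta(x-R)})^{-1}$. This is permitted because $|k|\le C\delta e^{\eta x-\gamma t}$. The same bound controls the terms containing derivatives of $\zeta$. Since $|\zeta_R'|+|\zeta_R''|\le C\zeta_R(1-\zeta_R)$, we obtain
$$\int\zeta\zeta_R|k(t)|\,dx\le C\delta+C\int_0^t\!\!\int\zeta\zeta_R(1-\zeta_R)|k|\,dx\,ds,$$
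with $C$ independent of $R$ and $t$.

Gronwall's inequality first shows that $\|k(t)\|_{L^1}$ is locally bounded in $t$. The last integral then tends to zero as $R\to\infty$, by dominated convergence. Hence $\|f_j'(t)\|_{L^1}\le C\delta$ for all $t$, and so $|f_j|\le C\delta$.

The local $W^{2,1}_p$ estimate for (5.1), with $p>3$ [14, Chapter IV, Section 10], now gives $|f_j'|\le C\delta$ for $x\ge1$. For $x\le1$, and on the first curve, the bound in $\mathcal V$ suffices. Consequently $|\Xi_j|\le C\delta$ for $j=2,3$. Since also $|\hat\lambda_j+v_j|\le C|q|$, no truncation is active when $\delta_0$ is small.

Near $x=0$ the initial data agree with those of the smooth solution $\hat\psi$. They are therefore compatible to every order, and the solution is smooth. ∎

### 5.2. Passage to the limit

*Proof of Theorem 1.2.* Let $\Lambda$ have the directions
$$\tau_\infty,\qquad e(\theta_2+d_2),\qquad e(\theta_3+d_3),$$
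with $|d_2|,|d_3|$ small. Such triples and their rotations form an open set. Since $\alpha>0$, we may assume that the first two directions are not parallel.

For each of the two choices of $\hat\psi$, apply Proposition 5.1 to
$$f^0=\zeta(x-R)\bigl((\Delta,d_2,d_3)-u^*-\hat\psi(\cdot,0)\bigr)+\Bigl(0,0,\frac y{R'}\,\zeta'\Bigl(\frac x{R'}\Bigr)\Bigr),\qquad |y|\le Y .$$
For small $q\ne0$, small $d_j$ and large $R$, the first term has norm at most $\delta_0/2$. Fix these parameters. Given $Y$, take $R'$ so large that the second term has norm at most $\delta_0/2$ and is supported to the right of $R+1$ and of the supports of the functions in $Z$. After decreasing $\delta_0$ if necessary, Remark 2.2 shows that the resulting flows consist of triods whose curves are uniformly Lipschitz graphs.

Each initial curve is eventually straight and has the required direction. We choose $y$ so that the three asymptotic lines are concurrent. Their signed distances from the junction are
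$$o_j=a_j\int_0^\infty\sin\bigl(u_j(x,0)-u_j(\infty,0)\bigr)\,dx,$$
and concurrency means that $o_3$ equals a fixed linear combination of $o_1$ and $o_2$. These numbers depend continuously on $y$. For $R'$ large depending on $Y$, the quantities $o_1$, $o_2$ and $o_3-a_3y$ are bounded independently of $Y$. For large $Y$, the intermediate value theorem thus provides a suitable $y$.

After a translation, the initial triod $\Gamma_0$ coincides with $\Lambda$ outside a disc. The flows $\varepsilon\Gamma_{t/\varepsilon}$ then satisfy assertions 1 and 2.

The junction velocity is a smooth function of $u(0,t)$ and $u'(0,t)$. By Proposition 5.1, it differs from that of $u^*+\hat\psi$ by $O(e^{-\gamma t})$. Hence
$$|\varepsilon p(t/\varepsilon)-t\hat S|\le C\varepsilon,\tag{5.2}$$
where $\hat S=S$ for $\hat\psi=0$ and $\hat S=\tilde S$ for $\hat\psi=\psi^q$.

Write the $j$-th curve of $\varepsilon\Gamma_{t/\varepsilon}$ as the graph of $h^\varepsilon(X,t)$, where $X$ is the coordinate along $S$. The slopes and the normal velocities $u_j'+c_j$ are bounded, so $h^\varepsilon$ is uniformly Lipschitz in $(X,t)$. It solves
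$$h^\varepsilon_t=\frac{\varepsilon a_jh^\varepsilon_{XX}}{1+(h^\varepsilon_X)^2}\pm c_j\sqrt{1+(h^\varepsilon_X)^2},$$
with the sign determined by the orientation.

By the Arzelà–Ascoli theorem and the stability of viscosity solutions, every sequence $\varepsilon\to0$ has a subsequence converging to a Lipschitz viscosity solution of $h_t=\pm c_j\sqrt{1+h_X^2}$. Its initial values are given by $\Lambda$, and its endpoint is $t\hat S$ by (5.2). In the frame moving with $\hat S$, this is a Cauchy–Dirichlet problem on a half-line with a Lipschitz Hamiltonian. The comparison principle [4, 6] shows that the limit is unique, so the whole family converges.

The two limits start from $\Lambda$, and their junctions are at $tS$ and $t\tilde S$. By (4.6), they are different. ∎

**Remark 5.2.** Alternating between the two regularizations as $\varepsilon\to0$ gives solutions whose initial triods converge to $\Lambda$ but which have no limit at any positive time. Theorem 1.2 also shows that no junction law with a unique solution from $\Lambda$ can describe all vanishing surface tension limits. We have not proved that the pulsating wave is stable, and the argument does not require it.

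## References

1. L. Bronsard and F. Reitich, *On three-phase boundary motion and the singular limit of a vector-valued Ginzburg–Landau equation*, Arch. Rational Mech. Anal. 124 (1993), 355–379.
2. K.-S. Chou and X.-P. Zhu, *The Curve Shortening Problem*, Chapman & Hall/CRC, 2001.
3. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.
4. M. G. Crandall and P.-L. Lions, *Viscosity solutions of Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 277 (1983), 1–42.
5. M. G. Crandall and P. H. Rabinowitz, *The Hopf bifurcation theorem in infinite dimensions*, Arch. Rational Mech. Anal. 67 (1977), 53–72.
6. M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.
7. J. Fischer, S. Hensel, T. Laux and T. Simon, *The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions*, arXiv:2003.05478.
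8. H. Garcke, Y. Kohsaka and D. Ševčovič, *Nonlinear stability of stationary solutions for curvature flow with triple junction*, Hokkaido Math. J. 38 (2009), 721–769.
9. R. Goh and A. Scheel, *Hopf bifurcation from fronts in the Cahn–Hilliard equation*, Arch. Ration. Mech. Anal. 217 (2015), 1219–1263.
10. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
11. C. Herring, *Surface tension as a motivation for sintering*, in The Physics of Powder Metallurgy, McGraw-Hill, 1951.
12. R. Ikota and E. Yanagida, *A stability criterion for stationary curves to the curvature-driven motion with a triple junction*, Differential Integral Equations 16 (2003), 707–726.
13. T. Kagaya, M. Mizuno and K. Takasao, *Long time behavior for a curvature flow of networks related to grain boundary motion with the effect of lattice misorientations*, arXiv:2112.11069.
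14. O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
15. C. Mantegazza, M. Novaga, A. Pluda and F. Schulze, *Evolution of networks with multiple junctions*, arXiv:1611.08254.
16. B. J. Matkowsky and G. I. Sivashinsky, *Propagation of a pulsating reaction front in solid fuel combustion*, SIAM J. Appl. Math. 35 (1978), 465–478.
17. W. W. Mullins, *Two-dimensional motion of idealized grain boundaries*, J. Appl. Phys. 27 (1956), 900–904.
18. F. Reitich and H. M. Soner, *Three-phase boundary motions under constant velocities. I: The vanishing surface tension limit*, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996), 837–865.
19. B. Sandstede and A. Scheel, *Hopf bifurcation from viscous shock waves*, SIAM J. Math. Anal. 39 (2008), 2033–2052.
20. J. E. Taylor, *The motion of multiple-phase junctions under prescribed phase-boundary velocities*, J. Differential Equations 119 (1995), 109–136.
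21. B. Texier and K. Zumbrun, *Galloping instability of viscous shock waves*, Physica D 237 (2008), 1553–1601.
22. H.-K. Zhao, T. Chan, B. Merriman and S. Osher, *A variational level set approach to multiphase motion*, J. Comput. Phys. 127 (1996), 179–195.
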